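\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,float}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{The exact threshold for individual testing\\ based on a divisibility argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} For $d\in\N$, let $S(d)$ be the least $t$ for which there is a family of more than $t$ subsets of $[t]$ in which all unions of at most $d$ members are distinct. We use a divisibility argument to prove that $S(d)\ge d^2+d$ for all sufficiently large $d$. The best previous bound, $S(d)\ge d^2$, comes from the recent proof of the Erd\H{o}s--Frankl--F\"uredi conjecture.

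The new bound is attained whenever a projective plane of order $d$ exists. Hence, for every large prime power $d$, testing the items one by one is an optimal nonadaptive way to find at most $d$ defectives among $n$ items if and only if $n\le d^2+d$.

\section{Introduction}

Let $[t]:=\{1,\ldots,t\}$, and call its elements \emph{points}. A family $\F$ of subsets of $[t]$ is \emph{$\bar d$-separable} if distinct subfamilies with at most $d$ members (the empty subfamily included) have distinct unions. These families go back to Kautz and Singleton~\cite{KS}. They are precisely the nonadaptive group testing designs that identify up to $d$ defectives: points are tests, and an item is represented by the set of tests that contain it. The $t$ singletons correspond to individual testing. Define
\begin{align}
S(d):=\min\{t \mid \text{some $\bar d$-separable family of subsets of $[t]$ has more than $t$ members}\}.
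\end{align}
Individual testing of $n$ items is optimal if and only if $n\le S(d)$. Indeed, a design that saves a test can be extended by adding a new point together with its singleton.

Most work on this threshold concerns a related notion. A family is \emph{$r$-cover-free} if no member is contained in the union of at most $r$ others. Let $T(r)$ be the corresponding threshold (cf.\ Huang and Hwang~\cite{HH}). A $\bar d$-separable family is $(d-1)$-cover-free, and a $d$-cover-free family is $\bar d$-separable, so
\begin{align}\label{sandwich}
T(d-1)\le S(d)\le T(d).
\end{align}
Erd\H{o}s, Frankl and F\"uredi~\cite{EFF} conjectured that $T(r)\ge (r+1)^2$. After earlier bounds of Bassalygo (see~\cite{DR}) and of Shangguan and Ge~\cite{SG}, the conjecture was proved asymptotically by Huang and Liu~\cite{HL} and in full by Hu and Zhang~\cite{HZ}. This gives $S(d)\ge d^2$. Affine planes show that no more can be obtained from~(\ref{sandwich}) when $d$ is a prime power. On the other side, Hsiao~\cite{Hsiao} showed that $S(d)\le d^2+d$ for prime powers $d$, and proved equality for $d=2,3$. We close the remaining gap for large $d$.

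\begin{theorem}\label{main}
There is a $d_0$ such that $S(d)\ge d^2+d$ for all $d\ge d_0$.
\end{theorem}

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|}
\hline
lower bound on $S(d)$ & range & source\\ \hline
$\binom{d+1}{2}$ & $d\ge2$ & \cite{DR}\\
$\frac{15+\sqrt{33}}{24}(d-1)^2$ & $d\ge 2$ & \cite{SG}\\
$(1-o(1))d^2$ & $d\to\infty$ & \cite{HL}\\
$d^2$ & $d\ge 2$ & \cite{HZ}\\
$d^2+d$ & $d=2,3$ & \cite{Hsiao}\\ \hline
$\boldsymbol{d^2+d}$ & $d\ge d_0$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\caption{Lower bounds on $S(d)$. The first four are obtained through~(\ref{sandwich}).}
\end{table}

The strategy resembles one that Polak~\cite{Polak} used to bound nonbinary codes. A nearly tight double count forces a regular structure. A failure of divisibility then forces many irregular pairs, and a second count shows that there cannot be so many. In our setting the double count has the following form, which is a variant of Johnson's bound~\cite{Johnson}. We write $a^+:=\max(a,0)$.

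\begin{proposition}\label{count}
Let $t<d(d+1)$. Let $R_1,\ldots,R_N\subseteq[t]$ have size at most $d+1$ and pairwise share at most one point. Put $u:=\sum_i(d+1-|R_i|)$ and $g_x:=|\{i\mid x\in R_i\}|$. Then
\begin{align}
\sum_{x\in[t]}(d+1-g_x)^+\le 3u+(d+1)(t-N).
\end{align}
\end{proposition}
\begin{proof}
For each $x$ we have $\sum_{i:\,x\in R_i}(|R_i|-1)<d(d+1)$, that is, $d(g_x-d-1)<\sum_{i:\,x\in R_i}(d+1-|R_i|)$. Hence $\sum_x(g_x-d-1)^+\le (d+1)u/d\le 2u$. Add to this the identity $\sum_x(d+1-g_x)=u+(d+1)(t-N)$.
\end{proof}

\section{The divisibility argument}

We first record the divisibility argument and look at it in two examples.

\begin{proposition}[Divisibility argument]\label{div}
Let $t<d(d+1)$ and $x\in[t]$. Among any $d+1$ pairwise disjoint subsets of $[t]\setminus\{x\}$, each of size at least $d-1$, at least two have size exactly $d-1$.
\end{proposition}
\begin{proof}
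The number $t-1$ falls short of the multiple $(d+1)d$ of $d$ by at least $2$.
\end{proof}

\begin{examp}[Hsiao~\cite{Hsiao}]\label{plane}
Delete a point $p$ from a projective plane of order $d$. This leaves $d^2+d+1$ lines on $d^2+d$ points. Suppose that two collections $\mathcal A,\mathcal B$ of at most $d$ lines have the same union outside $p$, and let $A\in\mathcal A\setminus\mathcal B$. Since $\mathcal B$ covers $A\setminus\{p\}$, we have $p\in A$ and $|\mathcal B|=d$, and no line of $\mathcal B$ contains $p$. Then $\mathcal B\setminus\mathcal A$ is nonempty, and by symmetry its lines do contain $p$. This contradiction shows that $S(d)\le d^2+d$. Note that here each point lies on just one line of size $d$.
\end{examp}

\begin{examp}\label{linear}
Let $t<d(d+1)$, and consider sets of size $d$ or $d+1$ that pairwise share at most one point. By Proposition~\ref{div}, a point $x$ that lies in $d+1$ sets lies in two sets $A,B$ of size $d$. We think of $\{A,B\}$ as an \emph{irregular pair}. If $A\setminus\{x\}$ can be matched to $B\setminus\{x\}$ by other sets $C_1,\ldots,C_{d-1}$, then
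\begin{align}\label{clash}
A\cup C_1\cup\dots\cup C_{d-1}=B\cup C_1\cup\dots\cup C_{d-1},
\end{align}
and the family is not $\bar d$-separable.
\end{examp}

In a general family, sets may be larger and may share many points. In Sections~\ref{seccover} and~\ref{seccore} we find inside the sets a structure that resembles Example~\ref{linear}. Section~\ref{seclink} gives a criterion for~(\ref{clash}). In Section~\ref{secshort} we reduce to the case in which only $O(d)$ sets can be covered by $d$ others, and in Section~\ref{secfinal} we apply Proposition~\ref{div}.

\section{A covering inequality}\label{seccover}

Consider a finite set together with a family of subsets, called \emph{pieces}, that contains all singletons and is closed under taking subsets. Two points are \emph{adjacent} if they form a piece. For a subset $D$, let $\rho(D)$ be the least number of pieces in a partition of $D$, and let $\alpha(D)$ be the largest number of pairwise nonadjacent points in $D$. Call $D$ \emph{critical} if $\rho(D\setminus\{x\})<\rho(D)$ for all $x\in D$. Components and connectivity refer to the adjacency graph on $D$. Both $\rho$ and $\alpha$ are additive over components, and the components of a critical set are critical. We use the following hypergraph form of a theorem of Gallai.

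\begin{theorem}[Stehl\'ik~\cite{Stehlik}; see also Seb\H{o}~\cite{Sebo}]\label{gallai}
If $D$ is connected and critical, then $|D|\ge 2\rho(D)-1$.
\end{theorem}

\begin{corollary}\label{corepairs}
Let $D$ be critical, with $\rho(D)=\kappa$ and $|D|=\kappa+m$. Then $D$ has between $\kappa-2m$ and $\kappa$ isolated points, and at least $\kappa(\kappa-1)+m(2\kappa-3-3m)$ ordered pairs of distinct nonadjacent points.
\end{corollary}
\begin{proof}
For each component $D_i$ with more than one point, put $m_i:=|D_i|-\rho(D_i)\ge1$. Then $\sum m_i=m$ and $|D_i|\le 2m_i+1\le 3m_i$. So these components contain at most $3m$ points and at most $4m^2+2m$ ordered pairs. Subtract these numbers from $\kappa+m$ and $(\kappa+m)(\kappa+m-1)$, respectively. Finally, isolated points lie in different pieces, so there are at most $\kappa$ of them.
\end{proof}

Define
\begin{align}
V(D):=\max\Big\{\sum_{x\in D}v_x \;\Big|\; v\in\mathbb R^D,\ \sum_{x\in P}v_x^2\le1\text{ for every piece }P\subseteq D\Big\}.
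\end{align}
This quantity is monotone in $D$ and additive over components.

\begin{proposition}\label{stab}
There is an absolute constant $c>0$ such that always $V(D)\ge\rho(D)+c(\rho(D)-\alpha(D))$.
\end{proposition}
\begin{proof}
We use induction on $|D|$ twice, first for $c=0$ and then for some $c>0$. In both inductions, monotonicity and additivity allow us to assume that $D$ is connected and critical, with $\rho:=\rho(D)\ge2$. Write $V:=V(D)$ and $w:=|D|\ge 2\rho-1$.

Let $v$ be optimal. The Karush--Kuhn--Tucker conditions give weights $\mu_P\ge0$ on the pieces such that $v_x\sum_{P\ni x}\mu_P=1$ for all $x$, and $\sum_{x\in P}v_x^2=1$ whenever $\mu_P>0$. It follows that $v>0$ and $\sum_P\mu_P=V$. Fix a piece $Q$ with $\mu_Q>0$ and put $u_P:=\sum_{x\in P\cap Q}v_x^2$. Every feasible $v'$ for $D\setminus Q$ satisfies $\sum_x v'_x=\sum_P\mu_P\sum_{x\in P\setminus Q}v_xv'_x$. By Cauchy--Schwarz,
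\begin{align}\label{drop}
V(D\setminus Q)\le\sum_P\mu_P\sqrt{1-u_P}.
\end{align}
Moreover, $\sum_P\mu_Pu_P=\sum_{x\in Q}v_x$ and $\sum_P\mu_Pu_P^2\ge\sum_{x\in Q}v_x^3$. If $Q$ is chosen with probability $\mu_Q/V$, then these two right-hand sides have expectations $w/V$ and $\sum_xv_x^2/V\ge V/w$, respectively.

\emph{First induction.} Choose $Q$ with $\sum_{x\in Q}v_x\ge w/V$. Applying Cauchy--Schwarz to~(\ref{drop}) gives $V(D\setminus Q)^2\le V^2-w$. Equality would force $u_P=u_Q=1$ whenever $\mu_P>0$, and so $V(D\setminus Q)=0$. But $V(D\setminus Q)\ge\rho-1\ge1$ by induction. Hence
\begin{align}\label{strict}
V^2>(\rho-1)^2+w\ge\rho^2 .
\end{align}

\emph{Second induction.} If $\rho<100$, then~(\ref{strict}) gives $V\ge\rho+c_0$ for an absolute constant $c_0\in(0,1)$. Indeed, either $w\ge2\rho$ and $V^2>\rho^2+1$, or $w=2\rho-1$, which leaves only finitely many systems of pieces. Put $c:=c_0/100$. We are then done if $\rho<100$ or $V\ge1.01\rho$. In the remaining case, $w/V\ge1.97$. Since $\sqrt{1-u}\le1-u/2-u^2/8$, inequality~(\ref{drop}) yields a piece $Q$ with
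\[
V-V(D\setminus Q)\ge\frac{w}{2V}+\frac{V}{8w}\ge1.04\ge 1+c .
\]
As $\rho(D\setminus Q)\ge\rho-1$ and $\alpha(D\setminus Q)\le\alpha(D)$, the induction hypothesis completes the proof.
\end{proof}

\begin{remark}
We have not compared the case $c=0$ with the tools of~\cite{HL,HZ}, and we make no claim of novelty for it. The results of those papers are not used below.
\end{remark}

\section{Cores and tame sets}\label{seccore}

\begin{assumption}\label{ass}
The number $d$ is sufficiently large, and $\F$ is a $\bar d$-separable family of $t+1$ subsets of $[t]$, where $t<d(d+1)$ and $t$ is minimal.
\end{assumption}

We will derive a contradiction. From now on, \emph{set} means member of $\F$ unless the context says otherwise, and constants in $O(\cdot)$ are absolute unless indicated. Let $r_x$ be the number of sets containing $x$. By minimality $r_x\ge2$, for otherwise we could delete $x$ together with any set containing it.

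For $\G\subseteq\F$ and $A\in\F$, the \emph{$\G$-pieces} of $A$ are its singletons and the subsets of $A\cap C$ with $C\in\G\setminus\{A\}$. Write $\rho_\G$ for the resulting function on the subsets of $A$. Since $\F$ is $(d-1)$-cover-free and $r_x\ge 2$,
\begin{align}\label{cf}
\rho_\G(A)\ge\rho_\F(A)\ge d .
\end{align}

\begin{defn}[Short set]
A set $A\in\G$ is \emph{short} in $\G$ if $\rho_\G(A)=d$. We write $s=s(\G)$ for the number of short sets in $\G$, and $e=e(\G):=|\F\setminus\G|$.
\end{defn}

\begin{proposition}\label{size}
We have $t\ge d^2-d-2$. For each $\G\subseteq\F$ there is a set $Y_\G$ of $O(s/d+e)$ points such that $|A\setminus Y_\G|\le1.12d$ for all $A\in\G$.
\end{proposition}
\begin{proof}
Let $r'_x$ be the number of sets in $\G$ containing $x$. For $A\in\G$ put $\varphi(A):=\sum_{x\in A}1/r'_x$, so that $\sum_{A\in\G}\varphi(A)\le t$. Choose $D\subseteq A$ with $\rho_\G(D)=\kappa_A:=\min(\rho_\G(A),d+1)$. Let $I_A$ be a largest set of pairwise nonadjacent points in $D$, and let $v$ attain $V(D)$. Sum the constraints on $v$ over the pieces $D\cap C$ with $C\in\G\setminus\{A\}$ and over an optimal partition of $D$. This gives $\sum_{x\in D} r'_xv_x^2\le t+\kappa_A$. Now $2v_x\le(d+1)/r'_x+r'_xv_x^2/(d+1)$, so by Proposition~\ref{stab},
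\begin{align}\label{dual}
2\kappa_A+2c(\kappa_A-|I_A|)\le(d+1)\varphi(A)+\frac{t+\kappa_A}{d+1}.
\end{align}
For $\G=\F$, some $A$ has $\varphi(A)<1$, and the bound on $t$ follows.

In general, the last term of~(\ref{dual}) is at most $d+1$. Summing over $\G$ gives $2c\sum_A(\kappa_A-|I_A|)\le2s+(d+1)e$, and so $\sum_A(d+1-|I_A|)=O(s+de)$. No two points of $I_A$ lie in another set of $\G$. Let $\gamma_x$ be the number of $A\in\G$ with $x\in I_A$, and put $Y_\G:=\{x\mid\gamma_x<0.9d\}$. Proposition~\ref{count} gives $|Y_\G|=O(s/d+e)$. Finally, every $A\in\G$ meets each $I_C$ with $C\ne A$ at most once, so $\sum_{x\in A}(\gamma_x-1)\le t$. Hence $|A\setminus Y_\G|\le1.12d$.
\end{proof}

We draw two consequences. First, there is an absolute constant $\sigma\in(0,1)$ such that $|A|\le1.2d$ for all $A\in\G$ whenever $s\le\sigma d^2$ and $e\le\sigma d$. Second, $|Y_\F|=O(d)$. As long as possible, select a set that contains at least $0.05d$ points of $Y_\F$ outside the previously selected sets. This stops after $i_0=O(1)$ steps. If $Z$ is the union of the selected sets, then $|A\setminus Z|\le1.2d$ for all $A\in\F$. Moreover, $\rho_\F(A\setminus Z)\ge d-i_0$ unless $A$ was selected.

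\begin{defn}[Core]
Fix $\G\subseteq\F$ with $e\le\sigma d$. We assign to each $A\in\F$ a family $\G_A$, a number $\kappa_A$ and a \emph{core} $D_A$.
\begin{enumerate}[(i)]
\item If $s\le\sigma d^2$ and $A\in\G$, let $\G_A:=\G$ and $\kappa_A:=\min(\rho_\G(A),d+1)$. Let $D_A\subseteq A$ be inclusion-minimal with $\rho_\G(D_A)=\kappa_A$.
\item Otherwise, let $\G_A:=\F$. If $A$ is one of the $i_0$ selected sets, let $\kappa_A:=0$ and $D_A:=\emptyset$. If not, let $\kappa_A:=d-i_0$, and let $D_A\subseteq A\setminus Z$ be inclusion-minimal with $\rho_\F(D_A)=\kappa_A$.
\end{enumerate}
Let $R_A$ be the set of isolated points of $D_A$ with respect to $\G_A$-pieces. The points of $A\setminus R_A$ are the \emph{extra} points of $A$. We say that $A$ \emph{owns} a pair of its points if no other set in $\G_A$ contains that pair.
\end{defn}

No pair is owned by two sets, and $A$ owns every pair in $D_A$ that meets $R_A$. In particular, the $R_A$ pairwise share at most one point. Since $\G\subseteq\G_C$ for all $C$,
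\begin{align}\label{once}
|A\cap R_C|\le1\qquad\text{for all $A\in\G$ and $C\in\F\setminus\{A\}$.}
\end{align}
Put $g_x:=|\{A\in\F\mid x\in R_A\}|$. If $x\in R_A$, then $A$ owns at least $d-i_0-1$ pairs containing $x$. Hence $g_x\le2d$. Put $f_x:=(d+1-g_x)^+$ and $Y:=\{x\mid g_x\le d/2\}$. For $A\in\G$ define
\[
w_0(A):=d+1-|R_A|+\frac1d\sum_{x\in R_A}f_x,\qquad w(A):=w_0(A)+\sum_{z\in A\setminus R_A}\frac d{r_z}.
\]

\begin{proposition}\label{budget}
Let $\bar s:=s+d$. Then:
\begin{enumerate}[(i)]
\item $\sum_xf_x=O(\bar s)$, and hence $|Y|=O(\bar s/d)$;
\item for $A\in\G$, at most $d\,w_0(A)$ sets $C\ne A$ have $R_C\cap R_A=\emptyset$;
\item only $O(\bar s)$ sets in $\G$ have an extra point outside $Y$;
\item $\sum_{A\in\G}w(A)=O(\bar s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\delta_A:=d+1-\kappa_A$ and $m_A:=|D_A|-\kappa_A\le d/4$. Then $\sum_{A\in\F}\delta_A=O(\bar s)$, both when $s\le\sigma d^2$ and when $s>\sigma d^2$. By Corollary~\ref{corepairs}, the number of ordered pairs owned by $A$ is at least
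\[
\kappa_A(\kappa_A-1)+dm_A\ge d(d+1)-(2d+1)\delta_A+dm_A .
\]
There are only $t(t-1)\le|\F|\,d(d+1)$ ordered pairs, so $\sum m_A\le3\sum\delta_A$. Therefore
\[
\sum_{A\in\F}(d+1-|R_A|)\le\sum_{A\in\F}(\delta_A+2m_A)=O(\bar s).
\]
Proposition~\ref{count} now gives~(i). Since $g_x\le2d$, we also obtain $\sum_{A\in\G}w_0(A)=O(\bar s)$.

The number of sets in~(ii) is $t-\sum_{x\in R_A}(g_x-1)\le d(d+1)-\sum_{x\in R_A}(d-f_x)=d\,w_0(A)$.

By~(\ref{once}), an extra point $z$ of $A$ lies in $R_C$ for $g_z$ of the sets $C$ counted in~(ii), and different $z$ give different $C$. So $A$ has at most $2w_0(A)$ extra points outside $Y$, which proves~(iii). Each of these points contributes at most $2$ to $w(A)$. The extra points in $Y$ contribute at most $d|Y|$ to $\sum_A w(A)$. This proves~(iv).
\end{proof}

\begin{defn}[Tame set]
For $K\in\N$, a set $A\in\G$ is \emph{$K$-tame} if $w(A)\le K$.
\end{defn}

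For a $K$-tame set $A$ we have $|R_A|\ge d+1-K$, and $r_z\ge d/K$ for each extra point $z$.

\section{Equal unions from links}\label{seclink}

We keep $\G$ and the cores fixed. Two points are \emph{joined} if they lie in a common $R_C$. Two distinct sets $A,B\in\G$ \emph{cross at $x$} if $R_A\cap R_B=\{x\}$. They are \emph{well joined} if, in addition, each point of $R_A\setminus\{x\}$ is joined to at least $\sqrt d$ points of $R_B$, and vice versa.

\begin{proposition}\label{poor}
Among the pairs of $K$-tame sets that cross and are short in $\G$, at most $O_K(s\bar s/\sqrt d)$ are not well joined.
\end{proposition}
\begin{proof}
Fix a $K$-tame set $B$. Call $y\notin R_B$ \emph{poor} if it is joined to fewer than $\sqrt d$ points of $R_B$. For a poor $y$, fewer than $\sqrt d$ of the $R_C$ through $y$ meet $R_B$. If moreover $y\notin Y$, then at least $d/3$ of them miss $R_B$. So $4K$ poor points outside $Y$ would give at least $4Kd/3-\binom{4K}2>Kd$ sets $R_C$ missing $R_B$, contrary to Proposition~\ref{budget}(ii). Thus there are $O_K(\bar s/d)$ poor points. Hence for only $O_K(\bar s/\sqrt d)$ sets $A$ does $R_A$ meet $R_B$ and contain a poor point. Sum over $B$.
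\end{proof}

\begin{defn}[Link system]
Let $A,B$ cross at $x$. A \emph{link system} for $A,B$ is a list of sets from $\F\setminus\{A,B\}$, called \emph{links}, with marks as follows. In each link at most one of its points in $R_A$ is marked, and at most one of its points in $R_B$. All marks are distinct and differ from $x$. Exactly $d-|R_A|$ links have no mark in $R_A$, and exactly $d-|R_B|$ links have no mark in $R_B$.
\end{defn}

The next proposition shows that we only need to find links through the extra points of small degree. We use Br\`egman's theorem~\cite{Bregman}: the permanent of a square $(0,1)$-matrix with positive row sums $a_y$ is at most $\prod_y b(a_y)$, where $b(a):=(a!)^{1/a}$. Since $b(a)\le(a+1)/2$, we have $b(a+1)/b(a)\ge2^{1/(a+1)}$. So $b(a)\le2^{-(N-a)/N}b(N)$ for $a\le N$. Consequently, for a uniformly random perfect matching $\pi$ of $K_{N,N}$ and any edge set $E$,
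\begin{align}\label{breg}
\Pr[\pi\cap E=\emptyset]\le2^{-|E|/N}.
\end{align}

\begin{proposition}\label{link}
For each $K\in\N$ there is an $L=L(K)\in\N$ such that the following holds for large $d$. Call a point $z$ \emph{light} if $r_z\le Ld$. If $A,B$ are $K$-tame and well joined, then no link system for $A,B$ covers all light extra points in $A\triangle B$.
\end{proposition}
\begin{proof}
Suppose that such a link system exists, and let $A,B$ cross at $x$. We will cover $A\triangle B$ by at most $d-1$ sets other than $A$ and $B$. This gives~(\ref{clash}), a contradiction.

List the extra points in $A\triangle B$ as $z_1,z_2,\ldots$ in order of nondecreasing degree. By tameness, $\sum_jd/r_{z_j}\le2K$. Let $i\ge0$ be least such that $z_{i+1}$ does not exist or $r_{z_{i+1}}\ge(1000K+8i)d$. Then $\sum_{j<i}1/(1000K+8j)\le2K$, so $i\le i_1$ for a number $i_1$ depending only on $K$. With $L:=1000K+8i_1$, the points $z_1,\ldots,z_i$ are light. Call the remaining $z_j$ \emph{heavy}.

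Keep all links that lack one of the two marks, keep one link through each of $z_1,\ldots,z_i$, and discard the others. This leaves $h\le2K+i$ links. Let $U\subseteq R_A\setminus\{x\}$ and $U'\subseteq R_B\setminus\{x\}$ consist of the points that are not marks of these links. Then $|U|=|U'|=d-1-h$.

Let $H$ be the bipartite graph of joined pairs between $R_A\setminus\{x\}$ and $R_B\setminus\{x\}$. Its edges correspond bijectively to the sets $C$ for which $R_C$ meets both sides, and these differ from $A$ and $B$. It suffices to find a perfect matching between $U$ and $U'$ in $H$ whose sets cover all heavy points.

By tameness and Proposition~\ref{budget}(ii), the number of edges of $H$ is at least
\[
\sum_{y\in R_A\setminus\{x\}}(g_y-1)-Kd\ge(|R_A|-1)d-2Kd .
\]
As $|R_B|\le d$, at most $2Kd$ edges are missing. So at most $40K$ vertices have more than $d/10$ non-neighbours on the other side. Since $A,B$ are well joined, we can greedily match those that lie in $U\cup U'$, within $U\cup U'$. Let $U_1\subseteq U$ and $U_1'\subseteq U'$ be the vertices still unmatched, and put $N:=|U_1|=|U_1'|=d-O_K(1)$.

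At most $85K+2i$ points of $R_A\cup R_B$ lie outside $U_1\cup U_1'$. Hence all but at most $2Kd+2d(85K+2i)$ sets correspond to edges between $U_1$ and $U_1'$. So for heavy $z$, the sets through $z$ give a set $E_z$ of at least $r_z/2$ such edges.

Choose a uniformly random bijection $\pi:U_1\to U_1'$ and, independently, a uniformly random subset $U_2\subseteq U_1$. Let $q_yN$ be the degree of $y\in U_1$ in $E_z$. By~(\ref{breg}), the probability that no pair $(y,\pi(y))$ with $y\in U_2$ lies in $E_z$ is at most
\[
\prod_{y\in U_1}\frac{1+2^{-q_y}}2\le\prod_{y\in U_1}\Big(1-\frac{q_y}4\Big)\le e^{-r_z/(8d)}\le\frac{128d^2}{r_z^2}\le\frac{128}{1000K}\cdot\frac d{r_z}.
\]
The sum of these bounds over all heavy $z$ is less than $1/2$. So we can choose $\pi$ and $U_2$ with $|U_2|\le0.6d$ such that these pairs hit every $E_z$. Add to our matching the pairs $(y,\pi(y))$, $y\in U_2$, that are edges of $H$. At least $0.3d$ vertices remain on each side, and each has at most $0.1d$ non-neighbours. By Hall's theorem the matching can be completed.
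\end{proof}

\section{An upper bound on the number of short sets}\label{secshort}

We now show that after removing a few sets from $\F$, only $O(d)$ short sets remain. By Proposition~\ref{budget}(iv), there is an absolute constant $K$ such that at most $s/4$ sets of $\G$ are not $K$-tame whenever $e\le\sigma d$ and $s\ge d$. Put $\varepsilon:=\min(\sigma,1/(4K),1/10)$.

\begin{proposition}\label{halve}
There is an absolute constant $\lambda_0$ with the following property. If $e(\G)\le\varepsilon d$ and $s=s(\G)\ge\lambda_0d$, then there is a family $\E\subseteq\G$ with $|\E|=O(d^2/s)$ and $s(\G\setminus\E)\le s/2$.
\end{proposition}
\begin{proof}
Let ``light'' refer to $L=L(K)$. A $K$-tame set has at most $KL$ light extra points. Put $m:=K+KL$ and $\theta:=1/(200m^2)$. We take $\eta>0$ small in terms of $m$ and $\theta$, and then $\lambda_0$ large in terms of $\eta$ and $\varepsilon$.

\emph{The family $\E$.} Let $\Sh_0$ consist of the $K$-tame short sets in $\G$, and put $s_0:=|\Sh_0|\ge3s/4$. Let $h_x:=|\{B\in\Sh_0\mid x\in R_B\}|$. For $B\in\Sh_0$ we have $d-K\le|R_B|\le d$. So $\sum h_x\ge s_0(d-K)$ and $\sum h_x^2\le s_0^2+s_0d$, and hence
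\[
\sum_x(h_x-s_0/d)^2\le s_0d+(2K+1)s_0^2/d=O(sd).
\]
Thus $X:=\{x\mid h_x<(1-\eta)s_0/d\}$ has size $O(d^3/(\eta^2s))$. Define
\[
\E:=\{C\in\G\mid\rho_\F(C\setminus X)<(1-\eta)d\}.
\]
We bound $|\E|$ by Bassalygo's argument. Take $j\le\eta d/2$ sets of $\E$. By~(\ref{cf}), each of them has at least $\eta d/2$ points in $X$ that lie in none of the other $j-1$. So $j\le2|X|/(\eta d)=O(d^2/(\eta^3s))$. For large $\lambda_0$ this bound is less than $\eta d/4$, so it also holds for $|\E|$. We may therefore assume that $|\E|\le\varepsilon d$.

Let $C\in\G\setminus\E$, and let any $m$ or fewer other sets be given. Then $C$ has at least $(1-2\eta)d$ points outside $X$ and outside these sets. By~(\ref{once}), $C$ meets each $R_B$ with $B\ne C$ at most once. Summing $h_x$ over these points, and using $d\le\eta s_0$, we find:
\begin{align}\label{generic}
\parbox{0.85\textwidth}{for all but at most $4\eta s_0$ sets $B\in\Sh_0$, we have $B\neq C$, and $C\cap R_B$ is a single point that lies in none of the given sets.}
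\end{align}

\emph{Plans.} Suppose that $s(\G\setminus\E)>s/2$. Then the family $\Sh_1$ of sets in $\Sh_0$ that are short in $\G\setminus\E$ has size at least $s/4$. Partition each $A\in\Sh_1$ into $d$ pieces with respect to $\G\setminus\E$. The points of $R_A$ lie in different pieces. Keep the $d-|R_A|$ pieces that miss $R_A$, and the pieces that contain both a point of $R_A$ and a light extra point. Each kept piece lies in a set of $\G\setminus\E$ other than $A$. For a singleton $\{z\}$ this holds because $r_z\ge d/K\ge4\varepsilon d$.

Choose one such set for each kept piece. The chosen sets are distinct by~(\ref{cf}), and they form the \emph{plan} $\Pi(A)$. It has at most $m$ members and covers all light extra points of $A$. The points of $R_A$ in kept pieces are the \emph{anchors} of $A$.

Next we use a device familiar from sunflower arguments. Choose a largest family $\K$ for which $\Sh_2:=\{A\in\Sh_1\mid\K\subseteq\Pi(A)\}$ has size $s_2\ge\theta^{|\K|}|\Sh_1|$. Then $s_2\ge\theta^ms/4$, and every set outside $\K$ lies in $\Pi(A)$ for fewer than $\theta s_2$ sets $A\in\Sh_2$.

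\emph{A random pair.} Choose $A,B\in\Sh_2$ uniformly and independently. We claim that with positive probability the following statements hold, together with those obtained by exchanging $A$ and $B$.
\begin{enumerate}[(a)]
\item $A$ and $B$ are well joined, they cross at a point $x$ that is not an anchor of $A$, and $B\notin\Pi(A)$.
\item Each $C\in\Pi(A)\setminus\K$ has a point of $R_B$ that lies neither in $A$ nor in another member of $\Pi(A)$.
\item No $C\in\Pi(A)\setminus\K$ contains an anchor of $B$.
\end{enumerate}
By convexity, at least $s_2^2(d-K)^2/t-s_2d$ ordered pairs in $\Sh_2$ cross. For given $A$, at most $2md+m$ sets $B$ have an anchor of $A$ in $R_B$ or belong to $\Pi(A)$. Together with Proposition~\ref{poor}, this shows that (a) fails with probability at most $0.01$, if $\lambda_0$ and $d$ are large. By~(\ref{generic}), (b) fails with probability at most $4m\eta s_0/s_2\le0.01$.

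For (c), call $C\in\G\setminus\E$ \emph{crowded} if it contains an anchor of at least $s_2/(10m)$ sets of $\Sh_2$. There are at most $ms_2$ pairs $(B,a)$ with $B\in\Sh_2$ and $a$ an anchor of $B$. A crowded set contains $a$ for at least $s_2/(10m)$ of these pairs. By~(\ref{generic}), two crowded sets both contain $a$ for at most $4m\eta s_0$ of them. So $20m^2$ crowded sets would account for at least
\[
2ms_2-(20m^2)^2\cdot4m\eta s_0>ms_2
\]
pairs, which is impossible. Hence $\Pi(A)\setminus\K$ contains a crowded set with probability at most $20m^2\theta=0.1$. If it contains none, then (c) fails for at most $s_2/10$ choices of $B$. The total failure probability is therefore at most $2(0.01+0.01+0.2)<1$, which proves the claim.

Fix such $A$ and $B$. As links, take the sets in $\K$, in $\Pi(A)\setminus\K$ and in $\Pi(B)\setminus\K$. Mark each anchor in the link chosen for its piece. Mark in addition the points given by (b) and by its counterpart. By (a), (b) and (c), the marks are distinct and differ from $x$. The links without a mark in $R_A$ are exactly the $d-|R_A|$ members of $\Pi(A)$ whose pieces miss $R_A$, and likewise for $B$. So we have a link system that covers all light extra points, contrary to Proposition~\ref{link}.
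\end{proof}

\begin{corollary}\label{few}
There is a family $\G\subseteq\F$ with $e(\G)\le\varepsilon d$ and $s(\G)=O(d)$.
\end{corollary}
\begin{proof}
Let $\lambda\ge\lambda_0$ be a large constant. Start with $\G=\F$, and apply Proposition~\ref{halve} as long as $s(\G)\ge\lambda d$, choosing new cores each time. The number $s$ at least halves in each step. So the total number of removed sets is at all times $O(d/\lambda)$, which is at most $\varepsilon d$.
\end{proof}

\section{New lower bound on $S(d)$}\label{secfinal}

In this section we count irregular pairs. We need the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS} in the following form: a graph with $O(d)$ vertices and $o(d^3)$ triangles has only $o(d^2)$ pairwise edge-disjoint triangles.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $S(d)<d(d+1)$, so that Assumption~\ref{ass} applies. Take $\G$ as in Corollary~\ref{few}, and choose cores. Since $s=O(d)$, we have $\G_A=\G$ for all $A\in\G$. By Proposition~\ref{budget}(iv), there is an absolute constant $K'$ such that all but at most $\varepsilon d$ sets of $\G$ are $K'$-tame. Let ``light'' now refer to $L':=L(K')$. A $K'$-tame set has at most $m':=K'L'$ light extra points, and we number them in some order.

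\emph{There are many irregular pairs.} Let $\Omega$ be the set of points $x$ such that $f_x=0$ and every $A$ with $x\in R_A$ is a $K'$-tame member of $\G$. By Propositions~\ref{size} and~\ref{budget}(i),
\begin{align}\label{lower}
|\Omega|\ge t-O(d)-2\varepsilon d(d+1)\ge d^2/2 .
\end{align}
Let $x\in\Omega$. There are at least $d+1$ sets $A$ with $x\in R_A$. Each of them owns at least $|D_A|-1\ge d-1$ pairs containing $x$, and no pair is owned twice. By Proposition~\ref{div}, two of them, say $A_x$ and $B_x$, own exactly $d-1$ such pairs. We call $\{A_x,B_x\}$ the irregular pair at $x$. Different points give different pairs.

For $A\in\{A_x,B_x\}$ we get $|D_A|=\kappa_A=d$. So $A$ is short and $R_A=D_A$. Moreover, $A$ does not own $\{x,z\}$ for any extra point $z$. Therefore
\begin{align}\label{witness}
\text{for each extra point $z$ of $A$, some $C\in\G\setminus\{A\}$ contains both $x$ and $z$.}
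\end{align}
Let $\W$ be the family of sets in $\G$ that have an extra point outside $Y$ or contain a light point of $Y$. By Proposition~\ref{budget}(i) and~(iii), $|\W|=O(d)$. If $z$ is light, then the set $C$ in~(\ref{witness}) belongs to $\W$. Indeed, $x\notin Y$, and by~(\ref{once}) at least one of $x$ and $z$ is an extra point of $C$.

\emph{There are few irregular pairs.} Fix $i\le m'$. Let $\Omega_i$ consist of those $x\in\Omega$ for which $A_x$ has an $i$th light extra point $z$ and $z\notin B_x$. For $x\in\Omega_i$, choose $C_x\in\W$ as in~(\ref{witness}) for this $z$. Then $C_x\ne A_x,B_x$.

Form a tripartite graph $\Gamma$ whose classes are two copies of the family of short sets and one copy of $\W$. Its edges are those of the triangles $(A_x,B_x,C_x)$ with $x\in\Omega_i$. By~(\ref{once}), each edge of such a triangle determines $x$. So these triangles are edge-disjoint.

Call $x\in\Omega_i$ \emph{exceptional} if the edge $A_xB_x$ lies in at most $4m'+2$ triangles of $\Gamma$. The triangles $(A_x,B_x,C_x)$ with $x$ exceptional form a subgraph that has $O(d)$ vertices and $O(d^2)$ triangles in all. By the removal lemma, only $o(d^2)$ points are exceptional.

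If $x\in\Omega_i$ is not exceptional, then $A_x$ and $B_x$ have more than $4m'+2$ common neighbours $C$. Each of them contains the $i$th light extra point of $A_x$, and so differs from $B_x$. It also differs from $A_x$, and it meets both $R_{A_x}$ and $R_{B_x}$. Different common neighbours meet $R_{A_x}$ in different points, because each point $y$ contributes only the one set $C_y$. The same holds for $R_{B_x}$.

Do this for every $i\le m'$, and also with the roles of $A_x$ and $B_x$ exchanged. Discard all exceptional points. Discard also the points whose irregular pair is not well joined; by Proposition~\ref{poor} there are $O(d^{3/2})$ of these. In total $o(d^2)$ points are discarded, so by~(\ref{lower}) some $x\in\Omega$ remains.

There are at most $2m'$ light extra points in $A_x\triangle B_x$. For each of them in turn, choose one of the common neighbours found above, and mark its points in $R_{A_x}$ and $R_{B_x}$. Each earlier choice rules out at most two candidates, and so does the point $x$. Hence all marks can be taken distinct and different from $x$. Since $|R_{A_x}|=|R_{B_x}|=d$, the chosen sets form a link system. It covers all light extra points in $A_x\triangle B_x$, contrary to Proposition~\ref{link}.
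\end{proof}

\begin{corollary}
Let $d\ge d_0$, and suppose that a projective plane of order $d$ exists, as is the case for every prime power $d$. Then $S(d)=d^2+d$. Thus at most $d$ defectives among $n$ items can be identified by fewer than $n$ nonadaptive tests if and only if $n\ge d^2+d+1$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Example~\ref{plane}.
\end{proof}

\begin{remark}
We have not computed $d_0$, and the use of the removal lemma makes it very large. We do not know whether $S(d)\ge d^2+d$ holds for $4\le d<d_0$, nor whether equality forces the existence of a projective plane of order $d$.
\end{remark}

\end{document}
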